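\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\MZ}{\setminus\{0\}}

\begin{document}

\title{A short proof of Dubois' spectral gap theorem\\ for complex matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubois characterized the complex matrices which send Rugh's cone $\C_+^n$ into its interior,
and estimated their spectral gap by means of a projective diameter. We give a short, self-contained
proof of this theorem, with the same constants, and of the underlying contraction principle for
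arbitrary proper complex cones. The main point is that the projective distance between two vectors
controls their $2\times2$ minors. The gap then follows from the spectral radius formula for the
exterior square, and no eigenvector has to be constructed.
\end{abstract}

AMS Subject classification codes (2020): 15B48, 15A18, 47B65.

\section{Introduction}

Birkhoff \cite{Bir57} showed that a positive matrix contracts the Hilbert metric of $\R_+^n$ by the
factor $\tanh(\Delta/4)$, where $\Delta$ is the diameter of the image of the cone. The same factor
bounds the ratio of the moduli of the two largest eigenvalues (see \cite{Hop63} and \cite{EN95}).
Rugh \cite{Rugh10} carried the method over to complex operators. In his theory the role of $\R_+^n$,
$n\geq 2$, is played by the cone
$$ \C_+^n=\{x\in\C^n:\ \Re(x_p\overline{x_q})\geq 0\text{ for all }p,q\}. $$
Dubois \cite{Dub09} then introduced an explicit projective distance $\delta_C$ on complex cones,
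whose definition is recalled in section \ref{sect-CP}. He proved that it obeys Birkhoff's contraction
principle, and obtained the following theorem.

\begin{theorem}[Dubois] \label{th-main}
Let $A=(a_{kp})$ be a complex $n\times n$ matrix. Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues,
repeated according to algebraic multiplicity and ordered by decreasing modulus.
\begin{enumerate}
\item One has $A(\C_+^n\MZ)\subset\inte\C_+^n$ if and only if, for all $k,l,p,q$,
\begin{equation} \label{eq-cond}
\Re(\overline{a_{kp}}a_{lq}+\overline{a_{kq}}a_{lp})>|a_{kp}a_{lq}-a_{kq}a_{lp}|.
\end{equation}
\item In that case the $\delta_{\C_+^n}$-diameter $\Delta$ of $A(\C_+^n\MZ)$ is finite,
$\lambda_1\neq0$, and
$$ |\lambda_2|\leq\tanh(\Delta/4)\,|\lambda_1|. $$
In particular, $\lambda_1$ is simple and is the only eigenvalue of maximal modulus.
\item Suppose that $0<\theta<1$, $\sigma>1$ and that, for all $k,l,p,q$,
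\begin{equation} \label{eq-theta}
\Re(\overline{a_{kp}}a_{lq}+\overline{a_{kq}}a_{lp})>\frac1\theta\,|a_{kp}a_{lq}-a_{kq}a_{lp}|,
\qquad |a_{kp}a_{lq}|\leq\sigma^2|a_{kq}a_{lp}|.
\end{equation}
Then
$$ \Delta\leq 8\log\frac{1+\theta}{1-\theta}+2\log\sigma. $$
\end{enumerate}
\end{theorem}

The heaviest part of the known proof is the passage from contraction to spectral gap. It is not
written out in \cite{Dub09}, where the reader is asked to repeat the proofs of Theorems 3.6 and 3.7 of
\cite{Rugh10} with the new distance. One compares the projective distance with the norm by means of
the bounded sectional aperture of the cone, constructs the leading eigenvector and the
spectral projection as limits, and estimates the remainder. The extension to Banach spaces by Dubois and
Rugh \cite{DR10} also relies on \cite{Rugh10} for this step. Recent applications of complex cones use
either Rugh's theorem \cite{Wei26} or the completeness of $\delta_C$ \cite{Hof26}.

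Here we replace this whole step by one inequality. If $u,v\in\inte\C_+^n$, then
\begin{equation} \label{eq-minor}
|u_pv_q-u_qv_p|\leq\delta_{\C_+^n}(u,v)\,\|u\|\,\|v\|,
\end{equation}
where $\|\cdot\|$ denotes the largest modulus of an entry of a vector or a matrix. Applied to the columns of
$A^j$, it bounds every $2\times2$ minor of $A^j$ by $\Delta\tanh^{j-1}(\Delta/4)\|A^j\|^2$. Taking $j$-th
roots gives $|\lambda_1\lambda_2|\leq\tanh(\Delta/4)|\lambda_1|^2$, which contains both the
simplicity of $\lambda_1$ and the size of the gap. This is done in section \ref{sect-gap}. Reading
$\lambda_1\lambda_2$ off the matrix of minors is a classical device, used for instance by Gantmacher and
Krein \cite{GK02}; we are not aware of an earlier use of it for Theorem \ref{th-main}.

The other two estimates are shortened as well. In section \ref{sect-CP} we prove the contraction
principle in full generality. We use a choice of test points due to Dubois and Rugh \cite{DR11}, and
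conclude by the inequality $4st\leq(s+t)^2$. In section \ref{sect-CPN} we prove parts 1 and 3. For part 1,
which was already short, we follow \cite{Dub09}. For part 3 we need neither the Poincar\'e metric nor a
formula for $\delta_{\C_+^n}$. The only results used without proof are two textbook facts about matrices,
stated in section \ref{sect-gap}.

\section{The contraction principle} \label{sect-CP}

\begin{definition}[\cite{Dub09}]
A non-empty subset $C$ of a complex Banach space is a {\em complex cone} if it is invariant under
multiplication by nonzero scalars. It is {\em proper} if its closure contains no subspace of
dimension two. For such a cone and $x,y\in C\MZ$, put
$$ E_C(x,y)=\{z\in\C:\ zx-y\notin C\}. $$
If $x$ and $y$ are independent, this set is non-empty by properness and does not contain $0$, and one
defines
$$ \delta_C(x,y)=\log\frac{\sup|E_C(x,y)|}{\inf|E_C(x,y)|}\in[0,\infty]. $$
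If they are dependent, one puts $\delta_C(x,y)=0$.
\end{definition}

\begin{theorem}[Dubois] \label{th-contraction}
Let $C_1\subset V_1$ and $C_2\subset V_2$ be proper complex cones, and let $T:V_1\to V_2$ be linear, with
$T(C_1\MZ)\subset C_2\MZ$. Suppose that the $\delta_{C_2}$-diameter $\Delta$ of $T(C_1\MZ)$ is finite.
Then, for all $x,y\in C_1\MZ$,
$$ \delta_{C_2}(Tx,Ty)\leq\tanh(\Delta/4)\,\delta_{C_1}(x,y). $$
\end{theorem}

\begin{proof}
We may suppose that $\delta_{C_2}(Tx,Ty)>0$, so that $Tx$ and $Ty$ are independent, and that
$\delta_{C_1}(x,y)<\infty$. Choose $0<m<\inf|E_{C_1}(x,y)|$ and $M>\sup|E_{C_1}(x,y)|$. Let
$\alpha,\beta\in E_{C_2}(Tx,Ty)$ have moduli $a<b$. The hypothesis on $T$ gives
$E_{C_2}(Tx,Ty)\subset E_{C_1}(x,y)$, so $m<a<b<M$. Put
$$ s=\log\frac am,\qquad d=\log\frac ba,\qquad t=\log\frac Mb,\qquad D=s+d+t=\log\frac Mm. $$
It is enough to show that $d\leq\tanh(\Delta/4)D$.

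Project $\alpha$ radially inwards and $\beta$ radially outwards: let $\lambda=m\alpha/a$ and
$\mu=M\beta/b$. These points lie outside $E_{C_1}(x,y)$. So $x'=\lambda x-y$ and $y'=\mu x-y$ belong to
$C_1\MZ$, and their images are independent. For $z\neq\lambda$ we have
$$ \frac{\mu-z}{\lambda-z}\,Tx'-Ty'=\frac{\mu-\lambda}{\lambda-z}\,(zTx-Ty). $$
Hence $(\mu-z)/(\lambda-z)\in E_{C_2}(Tx',Ty')$ for $z=\alpha$ and for $z=\beta$. Since
$\delta_{C_2}(Tx',Ty')\leq\Delta$,
$$ e^{\Delta}\geq\frac{|\lambda-\beta|}{|\lambda-\alpha|}\cdot\frac{|\mu-\alpha|}{|\mu-\beta|}
\geq\frac{b-m}{a-m}\cdot\frac{M-a}{M-b}
=\frac{\sinh\frac{s+d}2}{\sinh\frac s2}\cdot\frac{\sinh\frac{t+d}2}{\sinh\frac t2}. $$
The function $\sinh(\xi)/\xi$ increases on $(0,\infty)$, and $4st\leq(s+t)^2=(D-d)^2$. Therefore
$$ e^{\Delta}\geq\frac{s+d}{s}\cdot\frac{t+d}{t}=1+\frac{dD}{st}\geq1+\frac{4dD}{(D-d)^2}
=\left(\frac{D+d}{D-d}\right)^2, $$
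which is equivalent to $d\leq\tanh(\Delta/4)D$.
\end{proof}

\begin{remark}
The bound of the cross-ratio by $e^\Delta$ is also the starting point in \cite{Dub09}. There it is
optimized over two circles, whose M\"obius images are computed, and then over a real parameter. Radial
test points appear in \cite{DR11}, where they are combined with Apollonian balls and with Birkhoff's
inequality on the real line.
\end{remark}

\section{The cone $\C_+^n$} \label{sect-CPN}

From now on $C=\C_+^n$, and we write $E$ and $\delta$ for $E_C$ and $\delta_C$. The interior $\inte C$ is
given by the strict inequalities $\Re(x_p\overline{x_q})>0$ for all $p,q$; in particular its elements have no
zero coordinate. We denote the canonical basis by $e_1,\dots,e_n$ and put
$\langle u,x\rangle=\sum u_px_p$. The next two lemmas and Proposition \ref{prop-char} are taken from
\cite[Section 3]{Dub09}; we include their proofs to keep the argument self-contained.

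\begin{lemma} \label{lem-dual}
A vector $u\in\C^n$ lies in $\inte C$ if and only if $\langle u,x\rangle\neq0$ for all $x\in C\MZ$.
\end{lemma}

\begin{proof}
Let $u\in\inte C$ and $x\in C\MZ$. The nonzero coordinates of $x$ make pairwise angles of at most $\pi/2$.
Measuring arguments from one of them, we see that they lie in a sector of opening at most $\pi/2$.
Likewise the coordinates of $u$ lie in a sector of opening less than $\pi/2$. The products $u_px_p$ thus lie in a
sector of opening less than $\pi$. They are not all zero, so their sum is not zero.

If $u\notin\inte C$, choose $p,q$ with $\Re(u_p\overline{u_q})\leq0$. Take $x=e_p$ if $u_p=0$, and
$x=u_qe_p-u_pe_q$ otherwise. Then $x\in C\MZ$ and $\langle u,x\rangle=0$.
\end{proof}

Every complex plane contains a nonzero vector whose coordinates add up to zero. Taking $u=(1,\dots,1)$ in
the lemma, we see that the closed cone $C$ is proper.

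For $u\in\inte C$ and $v\in\C^n$, define
$$ c_{pq}=\frac{\overline{u_p}v_q+\overline{u_q}v_p}{2\Re(u_p\overline{u_q})},\qquad
r_{pq}=\frac{|u_pv_q-u_qv_p|}{2\Re(u_p\overline{u_q})},\qquad
\overline D_{pq}(u,v)=\{z:\ |z-c_{pq}|\leq r_{pq}\}. $$

\begin{lemma} \label{lem-disks}
The disk $\overline D_{pq}(u,v)$ contains $v_p/u_p$ and $v_q/u_q$. Moreover,
$$ E(u,v)=\bigcup_{p,q}\,\{z:\ |z-c_{pq}|<r_{pq}\},\qquad
\left\{\frac{\langle v,x\rangle}{\langle u,x\rangle}:\ x\in C\MZ\right\}
=\bigcup_{p,q}\overline D_{pq}(u,v). $$
\end{lemma}

\begin{proof}
We have the identity
\begin{equation} \label{eq-circle}
\Re\big((zu_p-v_p)\overline{(zu_q-v_q)}\big)=\Re(u_p\overline{u_q})\,\big(|z-c_{pq}|^2-r_{pq}^2\big).
\end{equation}
Indeed, expanding shows that the two sides differ by a constant, and both vanish at $z=v_p/u_p$ because
$$ c_{pq}-\frac{v_p}{u_p}=\frac{\overline{u_p}}{u_p}\cdot\frac{u_pv_q-u_qv_p}{2\Re(u_p\overline{u_q})}. $$
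The first assertion and the formula for $E(u,v)$ follow from (\ref{eq-circle}). It also shows that the
union of the closed disks is the set of $z$ with $zu-v\notin\inte C$. By Lemma \ref{lem-dual}, these are the
$z$ for which $z\langle u,x\rangle=\langle v,x\rangle$ for some $x\in C\MZ$.
\end{proof}

Let $a_1,\dots,a_n$ be the rows of $A$, so that $(Ax)_k=\langle a_k,x\rangle$.

\begin{proposition} \label{prop-char}
The inclusion $A(C\MZ)\subset\inte C$ is equivalent to (\ref{eq-cond}).
\end{proposition}

\begin{proof}
Each condition forces the rows to lie in $\inte C$: the first by Lemma \ref{lem-dual}, the second by taking
$k=l$. So we may assume that they do. The inclusion says that $(Ax)_l/(Ax)_k$ has positive real part for all
$k,l$ and all $x\in C\MZ$. By Lemma \ref{lem-disks}, this holds if and only if every disk
$\overline D_{pq}(a_k,a_l)$ satisfies $\Re(c_{pq})>r_{pq}$, which is (\ref{eq-cond}).
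\end{proof}

We turn to the diameter $\Delta$ of $A(C\MZ)$.

\begin{proposition} \label{prop-diam}
If (\ref{eq-theta}) holds and $L=\log\frac{1+\theta}{1-\theta}$, then $\Delta\leq8L+2\log\sigma$.
\end{proposition}

\begin{proof}
Since (\ref{eq-theta}) implies (\ref{eq-cond}), the rows of $A$ and the set $A(C\MZ)$ lie in $\inte C$.
Let $\Re(w)\geq0$. By (\ref{eq-theta}), the center $c$ and the radius $r$ of any of the disks
$\overline D_{pq}(a_k,a_l)$ satisfy $r<\theta\,\Re(c)\leq\theta|c+w|$. On such a disk $|z+w|$ stays between
$(1-\theta)|c+w|$ and $(1+\theta)|c+w|$, so $\log|z+w|$ varies by at most $L$.

Let $u,v\in A(C\MZ)$ and fix $k,l$. By Lemma \ref{lem-disks}, we have
$u_l/u_k\in\overline D_{pp'}(a_k,a_l)$ and $v_l/v_k\in\overline D_{qq'}(a_k,a_l)$ for some $p,p',q,q'$.
Consecutive terms of the sequence
$$ \frac{u_l}{u_k},\qquad\frac{a_{lp}}{a_{kp}},\qquad\frac{a_{lq}}{a_{kq}},\qquad\frac{v_l}{v_k} $$
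then lie in a common disk, namely $\overline D_{pp'}$, $\overline D_{pq}$ and $\overline D_{qq'}$
respectively. Each of the three steps changes $\log|z+w|$ by at most $L$. When $w=0$, the middle step
changes it by at most $2\log\sigma$. Thus, for all $k,l$ and $\Re(w)\geq0$,
\begin{equation} \label{eq-three}
\left|\log\left|\frac{v_l/v_k+w}{u_l/u_k+w}\right|\right|\leq3L,\qquad
\left|\log\left|\frac{v_l}{u_l}\right|-\log\left|\frac{v_k}{u_k}\right|\right|\leq2L+2\log\sigma.
\end{equation}

Now let $z\in E(u,v)$. By the definition of $C$, there are $k,l$ such that
$w=-(zu_l-v_l)/(zu_k-v_k)$ is defined and has positive real part. Solving for $z$ gives
$$ z=\frac{v_k}{u_k}\cdot\frac{v_l/v_k+w}{u_l/u_k+w}. $$
By (\ref{eq-three}), $\log|z|$ is within $3L$ of one of the numbers $\log|v_k/u_k|$, and these numbers are
within $2L+2\log\sigma$ of each other. Hence $\delta(u,v)\leq3L+(2L+2\log\sigma)+3L$.
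\end{proof}

\begin{remark}
The chain of three disks comes from \cite{Dub09}, where it serves to bound a diameter in the Poincar\'e
metric. Bounding the middle step by $L$ also when $w=0$ gives $\Delta\leq9L$, the form of the estimate
used in \cite{DR10}.
\end{remark}

\section{The spectral gap} \label{sect-gap}

\begin{lemma} \label{lem-minor}
Inequality (\ref{eq-minor}) holds for all $u,v\in\inte C$ and all $p,q$.
\end{lemma}

\begin{proof}
We may suppose that $u_pv_q\neq u_qv_p$. Then $u$ and $v$ are independent and $r_{pq}>0$. Taking $z=0$ in
(\ref{eq-circle}) gives $|c_{pq}|>r_{pq}$. As $E(u,v)$ contains the open disk of center $c_{pq}$ and radius
$r_{pq}$,
\[ \delta(u,v)\geq\log\frac{|c_{pq}|+r_{pq}}{|c_{pq}|-r_{pq}}\geq\frac{2r_{pq}}{|c_{pq}|}
=\frac{2\,|u_pv_q-u_qv_p|}{|\overline{u_p}v_q+\overline{u_q}v_p|}
\geq\frac{|u_pv_q-u_qv_p|}{\|u\|\,\|v\|}. \qedhere \]
\end{proof}

Let $\Lambda^2A$ be the matrix of $2\times2$ minors of $A$, that is, the matrix of
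$x\wedge y\mapsto Ax\wedge Ay$. We use two standard facts (see for instance \cite{HJ13}).
\begin{itemize}
\item[-] One has $(\Lambda^2A)^j=\Lambda^2(A^j)$, and the eigenvalues of $\Lambda^2A$ are the products
$\lambda_k\lambda_l$, $k<l$, as one sees by putting $A$ in triangular form.
\item[-] The spectral radius of any square matrix $B$ equals $\lim_{j\to\infty}\|B^j\|^{1/j}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th-main}]
Parts 1 and 3 are Propositions \ref{prop-char} and \ref{prop-diam}. For part 2, assume (\ref{eq-cond}). This
is a finite set of strict inequalities, and no entry of $A$ vanishes. So (\ref{eq-theta}) holds for some
$\theta$ and $\sigma$, and $\Delta$ is finite. Put $\tau=\tanh(\Delta/4)<1$.

For $j\geq1$, the columns $A^je_k$ of $A^j$ lie in $\inte C$. In particular $A$ is not nilpotent, so
$\lambda_1\neq0$. We have $\delta(Ae_k,Ae_l)\leq\Delta$, and $j-1$ applications of Theorem
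\ref{th-contraction} give $\delta(A^je_k,A^je_l)\leq\Delta\tau^{j-1}$. By Lemma \ref{lem-minor},
$$ \|(\Lambda^2A)^j\|=\|\Lambda^2(A^j)\|\leq\Delta\,\tau^{j-1}\,\|A^j\|^2. $$
Taking $j$-th roots and letting $j\to\infty$, we obtain $|\lambda_1\lambda_2|\leq\tau|\lambda_1|^2$. Hence
$|\lambda_2|\leq\tau|\lambda_1|$.
\end{proof}

\begin{remark}
The leading eigenvector can now be located. The spectral projection $P=\lim\lambda_1^{-j}A^j$ is nonzero,
so $h=Pe_k\neq0$ for some $k$. Since $C$ is closed, $h\in C$, and therefore
$h=\lambda_1^{-1}Ah\in\inte C$.
\end{remark}

\end{document}
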